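\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}

\title[Chern Numbers in the Ample and K\"ahler Cases]{Inequalities for Chern Numbers\\ in the Ample and K\"ahler Cases}
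\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{14C17, 14J60, 32J27, 14N20}

\begin{document}

\begin{abstract}
We prove that some quadratic inequality between Chern numbers holds for all ample vector bundles but fails for an ample vector bundle twisted by a K\"ahler class. The main step is to show that an open condition on Chern numbers can force a projective manifold to dominate any prescribed variety defined over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $e$ on a complex projective manifold $X$ of dimension $d$. Each partition $\lambda$ of $d$ with $\lambda_1\le e$ has a Schur class $s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))$, and the vector
$$s(E):=\Big(\int_X s_\lambda(E)\Big)_\lambda$$
records all the Chern numbers of $E$. Adding a class $\delta\in H^{1,1}_\R(X)$ to the Chern roots of $E$ gives the Chern numbers $s(E\langle\delta\rangle)$ of the twisted bundle $E\langle\delta\rangle$.

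The linear inequalities that $s(E)$ satisfies for all ample $E$ were determined by Fulton and Lazarsfeld \cite{FL}: they are generated by the positivity of its entries. Ross and Toma \cite{RT1} proved Hodge-Riemann relations for Schur classes, and these give quadratic inequalities for an ample bundle together with an ample class.

Inequalities of this kind have repeatedly been extended from ample classes to K\"ahler classes. This was done for the Khovanskii-Teissier inequalities in \cite{Gromov}, for the Fulton-Lazarsfeld inequalities in \cite{DPS}, and for Siu's volume inequality in \cite{Tosatti}. Ross and Toma \cite{RT2} extend their relations to Schur polynomials of K\"ahler classes by way of tori with maximal Picard number, where K\"ahler classes are limits of rational ones. Each extension needed its own argument, and one would like to know whether they are instances of a general principle. Does every inequality between Chern numbers that holds universally for ample classes also hold for K\"ahler classes?

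Our main result is that no such principle exists, even on projective manifolds.

\begin{theorem}\label{thm:main}
There are integers $d,e$ and a quadratic form $P$ with integer coefficients with the following properties.
\begin{enumerate}
\item Every ample vector bundle $E$ of rank $e$ on a $d$-dimensional projective manifold $X$ satisfies
$$P(s(E))>0.$$
More generally, $P(s(E\langle h\rangle))>0$ whenever $h\in N^1_\R(X)$ and $E\langle h\rangle$ is ample.
\item There are a $d$-dimensional projective manifold $X$, an ample vector bundle $E$ of rank $e$ on $X$ and a K\"ahler class $\omega$ on $X$ such that
$$P(s(E\langle\omega\rangle))<0.$$
\end{enumerate}
\end{theorem}

In particular the Chern numbers of $E\langle\omega\rangle$ cannot be approximated, up to a common factor, by those of ample vector bundles on any projective manifolds whatsoever. The degree of $P$ is as small as possible. Indeed $s_\lambda(E\langle\omega\rangle)$ is a non-negative combination of the classes $s_\mu(E)\omega^{d-|\mu|}$, so linear inequalities do extend by \cite{FL,DPS}. Our $d$ and $e$ are very large, and $P$ comes from a compactness argument.

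\subsection*{Outline of the proof}
Let $J$ be an elliptic curve without complex multiplication. We exhibit a quadratic polynomial $\gamma$ in divisor classes on $J^4$ that is non-negative on every algebraic surface but negative on the square of a K\"ahler class. This separates ample classes from K\"ahler classes on one manifold. It does not give a universal inequality, because the same intersection numbers occur when $J$ has complex multiplication, and then the K\"ahler class is an ample $\R$-divisor.

The real task is therefore to make Chern numbers remember the curve $J$, in a way that survives small perturbations. Theorem \ref{thm:dominate} below does this with a bundle of rank three and a number of divisors. We then absorb the divisors into the bundle one at a time, and finally turn the K\"ahler class into a twist.

\subsection{Chern numbers that determine a variety}
Given a vector bundle $E$ and classes $D_1,\ldots,D_m$ of type $(1,1)$ on $Y$, we call the list of integrals of all top degree monomials in the $c_i(E)$ and the $D_j$ their \emph{Chern vector}.

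\begin{theorem}\label{thm:dominate}
Let $X$ be a projective manifold defined over a number field. There are a projective manifold $Z$ birational to $X\times\P^N$ for some $N$, a nef vector bundle of rank three and nef divisors $D_1,\ldots,D_m$ on $Z$, and an open cone $U$ containing their Chern vector, such that the following holds.

If a projective manifold $Y$ with $\dim Y=\dim Z$ carries a nef vector bundle of rank three and $m$ nef $\R$-divisors whose Chern vector lies in $U$, then there is a dominant rational map from $Y$ to a Galois conjugate of $X$.
\end{theorem}

Since $U$ is a cone, the manifolds $Y$ in question are not bounded. For instance they include all generically finite covers of $Z$. Taking $X$ to be a curve of genus two shows that inequalities for such Chern vectors cannot be tested on tori or on rational varieties, nor on their products.

\subsection*{Outline of the proof}
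The equations of $X$ can be encoded in the incidences of a finite set of points in the projective plane over $\C(X)$. We build a rank three bundle in which these points become line subbundles, each of them destabilizing for its own polarization. Failure of the Bogomolov inequality is an open condition, so any nef bundle on $Y$ with nearby Chern numbers has corresponding line subbundles. Nefness allows us to compute their degrees up to small errors. If three of the original points are collinear, the determinant of the three subbundles is a section of a line bundle of negative degree, and so it vanishes identically. In this way approximate numerical information gives exact equations in $\C(Y)$.

\subsection*{Comparison with previous work}
The Hodge-Riemann relations of \cite{RT1,RT2} have been generalized by Ross, S\"uss and Wannerer \cite{RSW}, by Lu and Zheng \cite{LZ}, and by Larson and Stapledon \cite{LS}, who derive them from the K\"ahler package of the projective bundle. That package is also available for K\"ahler twists. Theorem \ref{thm:main} thus shows that it cannot account for all inequalities between Chern numbers of ample bundles.

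The analogous comparison without any vector bundle concerns volume polynomials \cite{Huh}. Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} show that every complex projective volume polynomial is a K\"ahler volume polynomial, and they prove their correlation inequalities for both classes. We do not decide whether the two classes coincide. Our argument needs the linear structure of a vector bundle and does not apply to divisors alone.

Theorem \ref{thm:main} is a numerical counterpart of Voisin's theorem \cite{Voisin} that K\"ahler manifolds have more cohomology rings than projective ones, and we follow her strategy of encoding a rigid structure in a coarser invariant. The encoding of equations by point configurations goes back to von Staudt and underlies Mn\"ev's universality theorem \cite{Mnev}. Payne \cite{Payne} used it to prove Murphy's law for rank three toric vector bundles with fixed equivariant Chern classes, and our model bundle is of the same kind. The difference here is that the base is arbitrary, there is no group action, and only approximate Chern numbers are given. The class $\gamma$ is a relative of the nef classes on abelian varieties found by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}.

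\section{Preliminaries}

\subsection{Twists and coverings}\label{sec:covers}
All manifolds are complex and connected, and we regard $N^1_\R(X)$ as a subspace of $H^{1,1}_\R(X)$. We often omit pull-backs and identify a line bundle with its first Chern class. The bundle of lines in a vector bundle $F$ is written $\P_{\sub}(F)$. For twisted bundles we refer to \cite[Sections 6.2 and 8.1.A]{Laz}.

Let $L$ be a globally generated line bundle on a projective manifold and let $k\ge1$. There is a finite cover by a projective manifold on which $L$ becomes the $k$-th power of a globally generated line bundle. One takes a component of the fibre product of the morphism defined by $L$ with a general translate of the $k$-th power map of projective space \cite[Theorem 4.1.10]{Laz}. In particular every rational divisor class becomes integral on a smooth finite cover. Passing to a cover multiplies all Chern numbers by its degree.

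\subsection{Systems and approximating sequences}

\begin{definition}
A \emph{system} of type $(d,e,m)$ is a tuple $(Y,E,D_1,\ldots,D_m)$ consisting of a $d$-dimensional projective manifold $Y$, a nef vector bundle $E$ of rank $e$ and nef classes $D_j\in H^{1,1}_\R(Y)$. It is \emph{algebraic} if all the $D_j$ lie in $N^1_\R(Y)$. We write
$$\cA=\cA(d,e,m)$$
for the closure of the set of positive multiples of Chern vectors of algebraic systems of this type.
\end{definition}

The cone $\cA$ is preserved by the linear maps that correspond to permuting the $D_j$ or to multiplying one of them by a positive number. For $m=0$ we identify the Chern vector with $s(E)$.

\begin{definition}
An \emph{approximating sequence} for a vector $v$ consists of algebraic systems $(Y_\nu,E_\nu,D_{1,\nu},\ldots,D_{m,\nu})$, in which all the $D_{j,\nu}$ are ample and rational, and numbers $t_\nu>0$ such that $t_\nu$ times the $\nu$-th Chern vector tends to $v$.
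\end{definition}

Nef $\R$-divisors are limits of ample rational ones, so $v\in\cA$ if and only if $v$ has an approximating sequence. We drop the index $\nu$ and put
$$c_i:=c_i(E_\nu),\qquad \deg(\alpha):=t_\nu\int_{Y_\nu}\alpha .$$
The same notation, with the same $t_\nu$, is used on smooth projective modifications of $Y_\nu$. Limits refer to $\nu\to\infty$.

\subsection{Known inequalities}
We use the following four facts about a $d$-dimensional projective manifold $Y$. Here, and up to the end of Section \ref{sec:configurations}, all $(1,1)$-classes lie in $N^1_\R$.

\begin{enumerate}[label=(F\arabic*), ref=F\arabic*]
\item\label{F1} (Hodge index theorem.) If $\Gamma$ is a product of $d-2$ nef classes, the bilinear form $(x,y)\mapsto\int_Y xy\Gamma$ has at most one positive eigenvalue.
\item\label{F2} (Siu's inequality.) Let $H,N$ be nef, let $\Pi$ be a product of $d-n$ nef classes and let $\Gamma$ be a product of $n-1$ nef classes. Then
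$$\int_YH^n\Pi\int_YN\Gamma\Pi\le n\int_YNH^{n-1}\Pi\int_YH\Gamma\Pi .$$
By continuity it suffices to treat ample rational classes, where this follows from \cite[Theorem 2.2.15]{Laz} on a complete intersection representing a multiple of $\Pi$.
\item\label{F3} (\cite{FL}.) If $E$ is a nef vector bundle and $\Gamma$ is a product of $d-2$ nef classes, then $0\le\int_Yc_2(E)\Gamma\le\int_Yc_1(E)^2\Gamma$.
\item\label{F4} (Bogomolov's inequality; see \cite{Miyaoka} and \cite[Theorem 3.2]{Langer}.) Let $h,\beta$ be ample rational classes. A torsion-free sheaf $G$ of rank $r$ that is slope semistable with respect to $h\beta^{d-2}$ satisfies
$$2r\int_Y\ch_2(G)\beta^{d-2}\le\int_Yc_1(G)^2\beta^{d-2}.$$
\end{enumerate}

\begin{lemma}\label{lem:linear}
Let $(\cdot,\cdot)$ be a real symmetric bilinear form with at most one positive eigenvalue, and suppose $(z,z)>0$.
\begin{enumerate}
\item $(x,x)(z,z)\le(x,z)^2$ for all $x$.
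\item If $(x,x)$, $(y,y)$, $(x,z)$ and $(y,z)$ are non-negative, so is $(x,y)$.
\item If $(x,x)=(x,z)=0$ then $(x,y)=0$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form is negative semidefinite on $z^\perp$. Decompose $x$ and $y$ along $\R z\oplus z^\perp$ and apply the Cauchy-Schwarz inequality on $z^\perp$.
\end{proof}

\subsection{Comparing nef classes}\label{sec:comparing}
Consider projective manifolds $Y_\nu$ of dimension $d$ with weights $t_\nu$. Let $n\ge2$, and suppose that each $Y_\nu$ carries a nef class $H$ and a product $\Pi$ of $d-n$ nef classes such that $\deg(H^n\Pi)$ has a finite positive limit. We call a sequence of nef classes $N$ \emph{bounded} if $\deg(NH^{n-1}\Pi)$ is bounded.

\begin{lemma}\label{lem:compare}
Let $A$ and $D$ be bounded nef classes such that
$$\deg((A+D)^2H^{n-2}\Pi)\to0\quad\text{and}\quad\deg((A-D)H^{n-1}\Pi)\to0.$$
Then $\deg((A-D)N_1\cdots N_{n-1}\Pi)\to0$ for all bounded nef classes $N_1,\ldots,N_{n-1}$.
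\end{lemma}
\begin{proof}
Put $u:=A-D$. By \eqref{F2}, the degree against $\Pi$ of a product of $n$ nef classes is at most a constant times the degree obtained on replacing a bounded factor by $H$. So all products of $n$ bounded nef classes have bounded degree against $\Pi$. This degree tends to zero if two of the factors are taken from $\{A,D\}$.

Writing $N_j=(N_j+H)-H$, we may assume that each $N_j-H$ is nef. We show by induction on $k$ that $\deg(uN_1\cdots N_kH^{n-1-k}\Pi)\to0$, the case $k=0$ being a hypothesis. For $k\ge1$ set
$$(x,y):=\deg(xyN_1\cdots N_{k-1}H^{n-1-k}\Pi).$$
The Gram matrices of $u,H,N_k$ are bounded. Any subsequential limit has at most one positive eigenvalue by \eqref{F1}, and satisfies $(H,H)>0$ and $(u,u)=(u,H)=0$. Lemma \ref{lem:linear}(3) now gives $(u,N_k)\to0$.
\end{proof}

\section{Detecting line subbundles}\label{sec:subbundles}

The next result applies to a bundle that looks numerically like a family of copies of $\cO(1)\oplus\cO^{\oplus2}$ on $\P^2$. One should think of $h$ as the hyperplane class and of the $\beta_j$ as classes on the parameter space. No fibration is assumed to exist.

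\begin{proposition}\label{prop:sub}
Let $(Y,E,h,\beta_1,\ldots,\beta_r)$ be an approximating sequence of dimension $d\ge3$, with $E$ of rank three, and put $\beta:=\sum_j\beta_j$. Assume the following.
\begin{enumerate}[label=(L\arabic*), ref=L\arabic*]
\item\label{L1} For every monomial $M$ of degree $d-2$ in the $\beta_j$, the numbers $\deg(c_1^2M)$, $\deg(c_1hM)$ and $\deg(h^2M)$ have the same limit, and $\deg(c_2M)\to0$.
\item\label{L2} $\deg(h\beta^{d-1})\to0$ and $\deg(h^2\beta^{d-2})\to a>0$.
\end{enumerate}
Then for large $\nu$ there is a saturated invertible subsheaf $L\subset E$ such that, for monomials $M$ in the $\beta_j$,
\begin{align}
\deg(LhM)&=\deg(c_1hM)+o(1)&&\text{if $M$ has degree $d-2$},\label{eq:vertical}\\
\deg(Lh^2M)&=\deg(c_1h^2M)-\deg(c_2hM)+o(1)&&\text{if $M$ has degree $d-3$}.\label{eq:horizontal}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1:} We construct $L$. Let $G_1,G_2,\ldots$ be the Harder-Narasimhan factors of $E$ with respect to $h\beta^{d-2}$. Denote their ranks by $r_j$ and put
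$$\mu_j:=\deg(c_1(G_j)h\beta^{d-2})/r_j .$$
The last factor is a torsion-free quotient of a nef bundle, so $\mu_1\ge\mu_j\ge0$ for all $j$. By \eqref{L1} we have $\sum_jr_j\mu_j\to a$. Additivity of $\ch_2$, together with \eqref{F4} and Lemma \ref{lem:linear}(1), gives
$$\deg((c_1^2-2c_2)\beta^{d-2})\le\sum_j\frac{\deg(c_1(G_j)^2\beta^{d-2})}{r_j}\le\frac{\sum_jr_j\mu_j^2}{\deg(h^2\beta^{d-2})}\le\mu_1\frac{\sum_jr_j\mu_j}{\deg(h^2\beta^{d-2})}.$$
The left side tends to $a$, so $\mu_1\ge a-o(1)$. Since also $r_1\mu_1\le a+o(1)$, we have $r_1=1$ for large $\nu$ and $\mu_1\to a$. The sheaf $L:=G_1$ is saturated in $E$, hence reflexive of rank one, hence invertible.

Resolving the rational section of $\P_{\sub}(E)$ given by $L$ yields a modification $\rho:Y'\to Y$ and an exact sequence of vector bundles
$$0\to L'\to\rho^*E\to Q\to0,\qquad\rho_*c_1(L')=c_1(L).$$
Both $Q$ and $q:=c_1(Q)$ are nef, and
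\begin{equation}\label{eq:qsmall}
\deg(qh\beta^{d-2})=\deg(c_1h\beta^{d-2})-\mu_1\to0 .
\end{equation}
For $M$ of degree $d-2$ we have $0\le\deg(qhM)\le\deg(qh\beta^{d-2})$, which proves \eqref{eq:vertical}.\\

{\bf Step 2:} The linear forms $\beta+\beta_j$ have the same span as the $\beta_j$. So for \eqref{eq:horizontal} it is enough to show that
\begin{equation}\label{eq:goal}
\deg(qh^2\Gamma)-\deg(c_2h\Gamma)\to0
\end{equation}
when $\Gamma$ is a product of $d-3$ classes of the form $\beta+\beta_j$. Fix such a $\Gamma$ and set $(x,y):=\deg(xyh\Gamma)$ on $N^1_\R(Y')$. By \eqref{L1}, \eqref{L2} and \eqref{eq:qsmall},
\begin{equation}\label{eq:gram}
(\beta,\beta)\to0,\quad(c_1-h,\beta)\to0,\quad(q,\beta)\to0,\quad(h,\beta)\to a'\ge a .
\end{equation}
All pairings among $c_1,h,\beta$ converge, but we do not yet know that $(q,h)$ is bounded.

Fix $\delta>0$. We claim that
\begin{equation}\label{eq:c1vsh}
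|(q,c_1)-(q,h)|\le\delta(q,h)+o(1).
\end{equation}
Put $z:=h+\beta$ and $w_\pm:=\pm(c_1-h)+\delta h+K\beta$. By \eqref{eq:gram}, the limits of $(w_\pm,w_\pm)$ and $(w_\pm,z)$ are affine functions of $K$ with slopes $2\delta a'$ and $a'$. Fix $K$ so large that all these limits are positive. As $(z,z)>0$ and $q$ is nef, Lemma \ref{lem:linear}(2) gives $(q,w_\pm)\ge0$ for large $\nu$. Since $(q,\beta)\to0$, this is \eqref{eq:c1vsh}.\\

{\bf Step 3:} On $Y'$ we have $c_2=c_1q-(q^2-c_2(Q))$. Applying \eqref{F3} to $Q$, and then \eqref{F2} with $n=2$ and $H=q$, we get
$$0\le(q,c_1)-\deg(c_2h\Gamma)\le(q,q)\le\frac{2(q,\beta)}{(h,\beta)}\,(q,h).$$
The fraction tends to zero. Combining this with \eqref{eq:c1vsh} gives
$$|(q,h)-\deg(c_2h\Gamma)|\le2\delta(q,h)+o(1).$$
Taking $\delta=1/4$ shows that $(q,h)$ is bounded. As $\delta$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Point configurations and the proof of Theorem \ref{thm:dominate}}\label{sec:configurations}

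Throughout this section we fix the following data.
\begin{itemize}
\item A projective manifold $X$ of dimension $n\ge2$.
\item Non-constant morphisms $x_1,\ldots,x_l:X\to\P^1$. Their fibre classes $B_\alpha:=x_\alpha^*\cO(1)$ are assumed to satisfy $b:=\int_X(B_1+\cdots+B_l)^n>0$.
\item A finite subset $S\subset\C(X)$ containing $0$, $1$ and the $x_\alpha$.
\end{itemize}

\subsection{The von Staudt construction}

\begin{definition}
A \emph{partial embedding} of $S$ in a field $K$ is an injective map $S\to K$, $p\mapsto p'$, such that $0'=0$, $1'=1$, and $s'=p'q'+r'$ whenever $p,q,r,s\in S$ satisfy $s=pq+r$.
\end{definition}

\begin{remark}\label{rem:enlarge}
Suppose we are given finitely many polynomial identities with integer coefficients among elements of $S$. Write each as an equality of two expressions built by addition and multiplication, and add all intermediate values to $S$. Every partial embedding of the enlarged set then preserves the identities.
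\end{remark}

Let $I\subset\P^2(\C(X))$ consist of the points $(p:q:1)$, $(1:p:0)$ and $(0:1:0)$ with $p,q\in S$. It contains the frame
$$P_0=(1:1:1),\quad P_1=(1:0:0),\quad P_2=(0:1:0),\quad P_3=(0:0:1).$$

\begin{lemma}\label{lem:staudt}
Let $\iota:I\to\P^2(K)$ be injective, and suppose that three points of $I$ are collinear if and only if their images are. Choose coordinates on the target in which $\iota$ fixes $P_0,\ldots,P_3$. Then $\iota(p:0:1)=(p':0:1)$ for a partial embedding $p\mapsto p'$ of $S$ in $K$.
\end{lemma}
\begin{proof}
The point $\iota(p:0:1)$ lies on the line $P_1P_3$ and differs from $P_1$. So it has the form $(p':0:1)$, where $p\mapsto p'$ is injective and $0'=0$. Collinearity with $P_2$ and $(p:0:1)$ shows that $\iota(p:q:1)$ has the form $(p':*:1)$. In particular $1'=1$. The line $P_3P_0$ gives $\iota(q:q:1)=(q':q':1)$, and then the line through $P_1$ and $(q:q:1)$ gives $\iota(p:q:1)=(p':q':1)$.

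Next, $(1:p:0)$ is the intersection of $P_1P_2$ with the line through $P_3$ and $(1:p:1)$, so it maps to $(1:p':0)$. Finally, $s=pq+r$ says that $(q:s:1)$ lies on the line through $(0:r:1)$ and $(1:p:0)$, and this condition is preserved by $\iota$.
\end{proof}

\subsection{The model system}\label{sec:model}
Let $\cT$ be the set of collinear three-element subsets of $I$, and put
$$Z_0:=X\times\prod_{i\in I}\P^2_i\times\prod_{T\in\cT}\P^1_T,\qquad d:=\dim Z_0 .$$
Choose a line $\Lambda_i\subset\P^2_i$ and a point $G_T\in\P^1_T$, and view them as divisors on $Z_0$.

Each $i\in I$ defines a saturated invertible subsheaf $\ell_i\subset\cO_X^{\oplus3}$, which is a subbundle away from a set of codimension at least two. The sheaf $\ell_i$ is trivial for the four points of the frame, and has class $-B_\alpha$ for $i=(x_\alpha:0:1)$. Choose a line bundle $N$ on $X$ such that $N$ and all the $N\otimes\ell_i$ are globally generated. Taking the sum inside the constant sheaf $\C(Z_0)^{\oplus3}$, define
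$$\cE:=N\otimes\Big(\cO_{Z_0}^{\oplus3}+\sum_{i\in I}\ell_i\Big(\Lambda_i+\sum_{T\ni i}G_T\Big)\Big).$$
This is a globally generated torsion-free sheaf of rank three. Resolving the associated rational map to a Grassmannian gives a projective manifold $Z\to Z_0$ and a globally generated rank three bundle $E$ on $Z$. We choose the resolution so that $(Z,E)$ agrees with $(Z_0,\cE)$ wherever $\cE$ is locally free.

Let $h_i$, $g_T$ and $D_\alpha$ be the pull-backs to $Z$ of the classes of $\Lambda_i$, $G_T$ and $B_\alpha$. All of them are classes of globally generated line bundles. We call
$$(Z,E,(h_i),(g_T),(D_\alpha))$$
the \emph{model system}.

We will need $\cE$ along certain products $V\subset Z_0$. In the following list, a factor that is not displayed is replaced by a general point.
\begin{enumerate}[label=(M\arabic*), ref=M\arabic*]
\item\label{M1} For $V=\P^2_i$ we have $\cE|_V=\cO(h_i)\oplus\cO^{\oplus2}$.
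\item\label{M2} For $V=\P^2_i\times\P^2_j$ with $i\neq j$ we have $\cE|_V=\cO(h_i)\oplus\cO(h_j)\oplus\cO$.
\item\label{M3} For $V=\P^2_i\times\P^2_j\times\P^2_k$ with $i,j,k$ not collinear we have $\cE|_V=\cO(h_i)\oplus\cO(h_j)\oplus\cO(h_k)$.
\item\label{M4} For $V=\P^2_i\times\P^1_T$ with $i\in T$ we have $\cE|_V=\cO(h_i+g_T)\oplus\cO(g_T)\oplus\cO$.
\item\label{M5} Let $V=\Gamma\times\P^2_i$, where $\Gamma\subset X$ is a smooth curve along which $\ell_i$ is a subbundle. Then $\cE|_V$ has the subbundle $N\otimes\ell_i(h_i)$ with quotient $N\otimes(\cO^{\oplus3}/\ell_i)$.
\end{enumerate}
In each case $\cE$ is locally free near $V$. Indeed, $V$ misses the divisors $\Lambda$ and $G$ that belong to the other factors, so the descriptions can be read off in a local frame of $\cO_X^{\oplus3}$ adapted to the relevant $\ell_i,\ell_j,\ell_k$. For \eqref{M4} with $T=\{i,j,k\}$ one uses that $\ell_k\subset\ell_i\oplus\ell_j$ near a general point of $X$. Products of the classes $h_i,g_T,D_\alpha$ are represented by intersections of general members of base point free systems. The Chern numbers of the model that are used below can therefore be computed from this list.

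\subsection{Reconstruction}
Take an approximating sequence for the Chern vector of the model system. We denote it by $(Y,E,(h_i),(g_T),(D_\alpha))$, so that from now on these symbols refer to objects on $Y$. Put
$$H:=\sum_\alpha D_\alpha,\qquad\Pi:=\prod_{i\in I}h_i^2\prod_{T\in\cT}g_T .$$
Then $\deg(H^n\Pi)\to b>0$, so we may speak of bounded nef classes as in Section \ref{sec:comparing}.

\begin{theorem}\label{thm:reconstruct}
For large $\nu$ there is a partial embedding $p\mapsto p'$ of $S$ in $\C(Y)$ with the following property. Let $Y'\to Y$ be a modification on which the $x'_\alpha$ are morphisms to $\P^1$, and put $A_\alpha:=(x'_\alpha)^*\cO(1)$. Then the $A_\alpha$ are bounded, and
\begin{equation}\label{eq:close}
\deg((A_\alpha-D_\alpha)N_1\cdots N_{n-1}\Pi)\to0
\end{equation}
for all bounded nef classes $N_1,\ldots,N_{n-1}$ on $Y'$.
\end{theorem}

\begin{proof}
{\bf Step 1:} We produce subsheaves $L_i\subset E$ and compute their degrees. Fix $i\in I$, let $h=h_i$, and let the $\beta_j$ be all the other classes of the system. In the model these come from the $(d-2)$-dimensional product of the remaining factors, on which their sum is nef and big. This gives \eqref{L2}, and \eqref{M1} gives \eqref{L1}. Let $L_i$ be the subsheaf provided by Proposition \ref{prop:sub}.

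To evaluate \eqref{eq:horizontal}, consider a bundle on $\Gamma\times\P^2$, with $\Gamma$ a curve, that has a subbundle $N_0\boxtimes\cO(1)$ whose quotient is pulled back from $\Gamma$. By the Whitney formula it satisfies
$$\int_{\Gamma\times\P^2}(c_1h^2-c_2h)=\int_\Gamma c_1(N_0).$$
We apply this to a line in $\P^2_j$, to $\P^1_T$ and to curves in $X$, using \eqref{M2}, \eqref{M4} and \eqref{M5}. Let $C_i$ and $C_T$ be obtained from the product $H^n\Pi$ by deleting one factor $h_i$ and the factor $g_T$ respectively. Then \eqref{eq:vertical} and \eqref{eq:horizontal} give
\begin{gather}
\deg(c_1C_i)\to b,\qquad\deg(L_iC_i)\to b,\qquad\deg(L_iC_j)\to0\ \text{ for }j\ne i,\label{eq:Ci}\\
\deg(c_1C_T)\to2b,\qquad\deg(L_iC_T)\to b\ \text{ for }i\in T.\label{eq:CT}
\end{gather}
For $C=D_{\alpha_1}\cdots D_{\alpha_{n-1}}\Pi$ and $\Gamma=B_{\alpha_1}\cdots B_{\alpha_{n-1}}$ we get in the same way
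\begin{equation}\label{eq:CX}
\deg(c_1C)\to3\int_XN\Gamma,\qquad\deg(L_iC)\to\int_X(N+\ell_i)\Gamma .
\end{equation}

By \eqref{eq:Ci} the $L_i$ are pairwise distinct for large $\nu$. They are saturated, so their generic fibres are distinct too. Thus they define an injective map $\iota$ from $I$ to the projective plane of lines in the generic fibre of $E$.\\

{\bf Step 2:} The map $\iota$ preserves collinearity. Let $T=\{i,j,k\}\in\cT$. By \eqref{eq:CT},
$$\deg((c_1-L_i-L_j-L_k)C_T)\to-b<0.$$
As $C_T$ is a product of ample classes, the determinant $L_i\otimes L_j\otimes L_k\to\det E$ vanishes for large $\nu$.\\

{\bf Step 3:} The map $\iota$ creates no new collinear triples. Suppose that $i,j,k$ are not collinear but that, along a subsequence, $L_i,L_j,L_k$ lie in a saturated subsheaf $W\subset E$ of rank two. On a modification of $Y$ the quotient $E/W$ gives a line bundle quotient $M$ of $E$. It is nef, and its class pushes forward to $c_1-c_1(W)$. Since $L_i\ne L_j$, the class $c_1(W)-L_i-L_j$ is effective. Hence
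\begin{equation}\label{eq:Mbound}
0\le\deg(MC)\le\deg((c_1-L_i-L_j)C)
\end{equation}
for every product $C$ of $d-1$ ample classes on $Y$, and likewise for the other two pairs.

Put $\eta:=h_i+h_j+h_k$, and let $V$ be obtained from $H^n\Pi$ by deleting one copy each of $h_i,h_j,h_k$. Then $\deg(\eta^3V)\to6b$ and
$$\eta^2V=2(C_i+C_j+C_k)+(h_i^2+h_j^2+h_k^2)V.$$
By \eqref{eq:Ci} and \eqref{eq:Mbound} we have $\deg(MC_i)\to0$. The product $h_i^2V$ contains each of $h_j$ and $h_k$ exactly once, so \eqref{eq:vertical} applies to both $L_j$ and $L_k$ and gives
$$0\le\deg(Mh_i^2V)\le\deg((c_1-L_j-L_k)h_i^2V)=-\deg(c_1h_i^2V)+o(1)\le o(1).$$
By symmetry $\deg(M\eta^2V)\to0$. Now \eqref{F2} with $n=3$ provides numbers $\epsilon_\nu\to0$ such that
$$\deg(MN_1N_2V)\le\epsilon_\nu\deg(\eta N_1N_2V)$$
for all nef $N_1,N_2$. In particular $\deg(Mc_1^2V)\to0$ and $\deg(M^3V)\le\epsilon_\nu^3\deg(\eta^3V)\to0$.

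As $M$ is a quotient of $E$ we have $c_3=M^3-c_1M^2+c_2M$. So by \eqref{F3},
$$\deg(c_3V)\le\deg(M^3V)+\deg(Mc_1^2V)\to0 .$$
But $\deg(c_3V)\to b>0$ by \eqref{M3}, which is a contradiction.

Lemma \ref{lem:staudt} therefore applies for large $\nu$ and gives the partial embedding of $S$ in $\C(Y)$.\\

{\bf Step 4:} We identify the classes $A_\alpha$. Write $x=x_\alpha$, and let $L_0,\ldots,L_3,L_x$ be the subsheaves attached to $P_0,\ldots,P_3,(x:0:1)$. For three of these indices $u,v,w$, let $[uvw]$ be the determinant, a section of $\det E-L_u-L_v-L_w$. Then
$$x'=\frac{[x23]\,[012]}{[x12]\,[023]}.$$
Indeed the right side is projectively invariant, and the identity is clear in the coordinates of Lemma \ref{lem:staudt}. So $A_\alpha$ pushes forward to the class
$$2c_1-L_x-L_0-L_1-2L_2-L_3-G$$
on $Y$, where $G$ is the greatest common divisor of the numerator and the denominator.

At the generic point of a prime divisor of $Y$ choose generators $e_u$ of the $L_u$. Since $[1x3]=0$, Cramer's rule reads
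$$[123]\,e_x=[x23]\,e_1+[x12]\,e_3 .$$
The vector $e_x$ does not vanish there, because $L_x$ is saturated. Hence
$$\min(\ord[x23],\ord[x12])\le\ord[123],$$
and so $0\le G\le\operatorname{div}([123][012][023])$.

Let $C$ and $\Gamma$ be as in \eqref{eq:CX}. The sheaves $\ell_i$ of the frame are trivial, so the divisors of $[123]$, $[012]$ and $[023]$ have degree $o(1)$ against $C$. Thus $\deg(GC)\to0$, and \eqref{eq:CX} gives
$$\deg(A_\alpha C)\to\int_X\big(6N-(N-B_\alpha)-5N\big)\Gamma=\int_XB_\alpha\Gamma=\lim\deg(D_\alpha C).$$
It follows that $A_\alpha$ is bounded and that $\deg((A_\alpha-D_\alpha)H^{n-1}\Pi)\to0$. As $A_\alpha^2=0$ and $B_\alpha^2=0$, it also follows that $\deg((A_\alpha+D_\alpha)^2H^{n-2}\Pi)\to0$. Lemma \ref{lem:compare} now gives \eqref{eq:close}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dominate}}
After multiplying $X$ by a projective space we may assume $n=\dim X\ge2$. Let $X_0$ be a model of $X$ over a number field $k\subset\C$, and let $\operatorname{Spec}R\subset X_0$ be a non-empty affine open set. Choose finitely many generators of the $\Q$-algebra $R$, among them a transcendence basis $x_1,\ldots,x_n$. After blowing up $X$, these $n$ functions become morphisms to $\P^1$, and $\int_XB_1\cdots B_n>0$. By Remark \ref{rem:enlarge} we can choose $S$, containing the generators, so that any partial embedding of $S$ in a field of characteristic zero induces a ring homomorphism from $R$. Form the model system with these data.

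Suppose that no open cone $U$ has the required property. Then the Chern vector of the model has an approximating sequence in which no $Y$ dominates a conjugate of $X$. For large $\nu$, Theorem \ref{thm:reconstruct} gives a homomorphism $R\to\C(Y)$. It restricts to an embedding $\sigma:k\to\C$, and so defines a rational map $Y\dashrightarrow X_0\otimes_\sigma\C$. Applying \eqref{eq:close} to one factor at a time, we find
$$\deg(A_1\cdots A_n\Pi)\to\int_XB_1\cdots B_n>0 .$$
So $x'_1,\ldots,x'_n$ are algebraically independent over $\C$ for large $\nu$, and the rational map is dominant. This contradiction proves the theorem.\qed

\section{A K\"ahler class that cannot be approximated}\label{sec:elliptic}

Let $J$ be the elliptic curve $y^2=x^3+x+1$, and write $J=\C/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$. Its $j$-invariant $6912/31$ is not an algebraic integer, so $J$ has no complex multiplication \cite[Theorem II.6.1]{Silverman}. In other words, $\tau$ is not a root of a non-zero rational polynomial of degree at most two. In this section $X=J^4$.

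Consider the ten homomorphisms $\phi_\alpha:X\to J$ given by
$$\phi_i:=\pr_i,\qquad\phi_{ij}:=-\pr_i-\pr_j\quad(i<j).$$
Put $x_\alpha:=x\circ\phi_\alpha$ and $y_\alpha:=y\circ\phi_\alpha$. The $x_\alpha$ are distinct morphisms to $\P^1$, and the sum of their fibre classes $B_\alpha$ is ample.

\subsection{A nef class that is negative on a K\"ahler square}

\begin{lemma}\label{lem:gamma}
There is a quadratic form $G$ in ten variables such that the class $\gamma:=G((B_\alpha)_\alpha)$ has the following properties.
\begin{enumerate}
\item $\int_\Sigma f^*\gamma\ge0$ for every morphism $f:\Sigma\to X$ from a smooth projective surface.
\item $\int_X\gamma\,\omega^2<0$ for some K\"ahler class $\omega$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $dz_i=a_i+\tau b_i$, where the $a_i,b_i$ are constant real $1$-forms with integral periods. Define integral classes $\sigma_0,\sigma_1,\sigma_2$ by
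$$\sigma(t):=(a_1+tb_1)(a_2+tb_2)+(a_3+tb_3)(a_4+tb_4)=\sigma_0+t\sigma_1+t^2\sigma_2,$$
and set
$$\gamma:=\sigma_1^2-4\sigma_0\sigma_2 .$$
The classes $\theta_{ij}:=a_ib_j+a_jb_i$ lie in the span of the $B_\alpha$, since $B_i=\theta_{ii}$ and $B_{ij}=\theta_{ii}+2\theta_{ij}+\theta_{jj}$. Expanding in the exterior algebra gives
$$(a_ib_j+b_ia_j)(a_kb_l+b_ka_l)-2a_ia_jb_kb_l-2b_ib_ja_ka_l=\theta_{ik}\theta_{jl}-\theta_{il}\theta_{jk}.$$
Summing over $(i,j),(k,l)\in\{(1,2),(3,4)\}$ we obtain
$$\gamma=\theta_{11}\theta_{22}-\theta_{12}^2+\theta_{33}\theta_{44}-\theta_{34}^2+2(\theta_{13}\theta_{24}-\theta_{14}\theta_{23}),$$
which defines $G$.

(1) The polynomial $F(t):=\int_\Sigma\sigma(t)^2$ has integer coefficients and degree at most four. The form $\sigma(\tau)$ has type $(2,0)$ and $\sigma'(\tau)$ has no component of type $(0,2)$, so $F(\tau)=F'(\tau)=0$. If $F$ were non-zero it would be divisible by the square of the minimal polynomial of $\tau$, which would then have degree at most two. Hence $F=0$. This says that $\sigma_0^2$, $\sigma_0\sigma_1$, $\sigma_1\sigma_2$, $\sigma_2^2$ and $\sigma_1^2+2\sigma_0\sigma_2$ all have integral zero on $\Sigma$. Therefore
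$$0\le\int_\Sigma\sigma(\tau)\overline{\sigma(\tau)}=(\tau-\bar\tau)^2\int_\Sigma\sigma_0\sigma_2 .$$
As $(\tau-\bar\tau)^2<0$, we conclude that $\int_\Sigma\gamma=-6\int_\Sigma\sigma_0\sigma_2\ge0$.

(2) Consider the real $(1,1)$-form
$$\chi:=2\sigma_0+(\tau+\bar\tau)\sigma_1+2|\tau|^2\sigma_2=dz_1d\bar z_2+d\bar z_1dz_2+dz_3d\bar z_4+d\bar z_3dz_4 .$$
It satisfies
$$\chi^2-4\sigma(\tau)\overline{\sigma(\tau)}=(\tau-\bar\tau)^2\gamma .$$
Let $\psi_1:=dz_2-\sqrt{-1}\,dz_1$ and $\psi_2:=dz_4-\sqrt{-1}\,dz_3$. On the complex plane $\psi_1=\psi_2=0$ we have
$$\sigma(\tau)=0,\qquad\chi=-2\sqrt{-1}\,(dz_1d\bar z_1+dz_3d\bar z_3).$$
So $\gamma$ restricts there to a negative volume form. Equivalently, the semipositive form $\omega_0:=\sqrt{-1}\,(\psi_1\bar\psi_1+\psi_2\bar\psi_2)$ satisfies $\int_X\gamma\,\omega_0^2<0$. Adding a small K\"ahler form to $\omega_0$ gives $\omega$.
\end{proof}

\subsection{The obstruction}
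The points $\phi_i,\phi_j,\phi_{ij}$ of the cubic $J$ sum to zero, so they are collinear. Thus in $\C(X)$ we have
\begin{equation}\label{eq:relations}
y_\alpha^2=x_\alpha^3+x_\alpha+1,\qquad
\det\begin{pmatrix}x_i&y_i&1\\x_j&y_j&1\\x_{ij}&y_{ij}&1\end{pmatrix}=0 .
\end{equation}
Choose $S$ as in Remark \ref{rem:enlarge}, containing all $x_\alpha$ and $y_\alpha$, so that partial embeddings preserve \eqref{eq:relations}. Form the model system of Section \ref{sec:model} and adjoin the pull-back of the class $\omega$ of Lemma \ref{lem:gamma}. The result is a system
\begin{equation}\label{eq:system}
(Z,E,(h_i),(g_T),(D_\alpha),\omega).
\end{equation}

We need slightly more than the statement that its Chern vector lies outside $\cA$. Let $\kappa=(\kappa_0,\kappa_1,\ldots)$ be a sequence of positive numbers with $\kappa_0=1$. If $v$ is the Chern vector of a system with a distinguished class $\omega$, let $v^\kappa$ be obtained by multiplying by $\kappa_j$ each entry in which $\omega$ has exponent $j$.

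\begin{proposition}\label{prop:obstruction}
Let $v$ be the Chern vector of \eqref{eq:system}. Then $v^\kappa\notin\cA$ for every such $\kappa$.
\end{proposition}
\begin{proof}
Suppose that $v^\kappa$ has an approximating sequence, and let $\omega'$ be the ample rational class on $Y$ that corresponds to $\omega$. Forgetting $\omega'$ leaves an approximating sequence for the model system, so Theorem \ref{thm:reconstruct} applies. The class $\omega'$ is bounded, because $\deg(\omega'H^3\Pi)$ converges.

By \eqref{eq:relations}, the pairs $\phi'_\alpha:=(x'_\alpha,y'_\alpha)$ are points of $J$ over $\C(Y)$, and $\phi'_i,\phi'_j,\phi'_{ij}$ are collinear. They are distinct since a partial embedding is injective. Hence $\phi'_{ij}=-\phi'_i-\phi'_j$. On a modification $Y'$ of $Y$ we thus have a morphism
$$f:=(\phi'_1,\ldots,\phi'_4):Y'\to X$$
with $x'_\alpha=x_\alpha\circ f$, and so $A_\alpha=f^*B_\alpha$, for all ten indices $\alpha$.

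A positive multiple of $\omega'^2\Pi$ is represented by a smooth surface in $Y'$. By Lemma \ref{lem:gamma}(1) and \eqref{eq:close},
$$0\le\deg(f^*\gamma\cdot\omega'^2\Pi)=\deg\big(G((A_\alpha)_\alpha)\,\omega'^2\Pi\big)=\deg\big(G((D_\alpha)_\alpha)\,\omega'^2\Pi\big)+o(1).$$
The right side tends to $\kappa_2\int_X\gamma\,\omega^2<0$, which is absurd.
\end{proof}

\section{Reduction to a single bundle and the proof of Theorem \ref{thm:main}}\label{sec:single}

It remains to remove the divisors from \eqref{eq:system}. We describe an operation that extracts a divisor from a bundle and preserves $\cA$, and then a construction that reverses it. The latter is a vector bundle form of the cone construction used for volume polynomials in \cite[Section 2]{GHMSW}.

\subsection{Extracting a divisor from a bundle}
Fix $d,r\ge1$ and put $K:=d+r$. Let $(Y,F,D_1,\ldots,D_m)$ be a system of type $(2d,r+1,m)$. On $\P:=\P_{\sub}(F^*)$ we have an exact sequence
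$$0\to F_1\to F\to\cO_\P(1)\to0 .$$
Put $\xi:=c_1(\cO_\P(1))$ and $F^-:=F_1\otimes\cO_\P(1)$. The class $\xi$ is nef. So is the rank $r$ bundle $F^-$, as it is a quotient of $\bigwedge^2F$. The numbers
\begin{equation}\label{eq:R}
\int_\P\xi^K\,p(c_1(F^-),\ldots,c_r(F^-),D_1,\ldots,D_m,\xi),
\end{equation}
with $p$ running over the monomials of weighted degree $d$, form a vector of type $(d,r,m+1)$. By the projective bundle formula it is the image of the Chern vector of our system under a universal linear map $R$, which preserves the exponents of the $D_j$. The same formula computes $R$ on the Chern vector of a twist $F\langle\delta\rangle$, provided we replace $\xi$ by $\xi+\delta$ and $F^-$ by $F^-\langle2\delta\rangle$.

\begin{lemma}\label{lem:R}
The map $R$ sends $\cA(2d,r+1,m)$ into $\cA(d,r,m+1)$.
\end{lemma}
\begin{proof}
Start with an algebraic system. In \eqref{eq:R}, approximate the factor $\xi^K$ by the $K$-th power of an ample rational class. A multiple of this power is represented by a smooth connected complete intersection of dimension $d$, on which $F^-$, the $D_j$ and $\xi$ form an algebraic system. The lemma follows since $\cA$ is a closed cone and $R$ is linear.
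\end{proof}

\subsection{Absorbing a divisor into a bundle}

\begin{lemma}\label{lem:absorb}
Let $W$ be a projective manifold of dimension $d$, and let $F$ and $N$ be globally generated bundles on $W$ of ranks $r$ and $1$. There are a projective manifold $W^+\to W$ of dimension $2d$, a globally generated bundle $F^+$ of rank $r+1$ on $W^+$, and a section of $\P_{\sub}((F^+)^*)\to W$ with the following properties.
\begin{enumerate}
\item The image of the section has class $\xi^K$.
\item Along the section, $\cO(1)$ restricts to $N$ and $(F^+)^-$ restricts to $F\otimes N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $F$ is generated by $K=d+r$ general sections, so $F^*$ is a subbundle of $\cO^{\oplus K}$. Let
$$W^+:=\P_{\sub}\big(N^{-1}\oplus(\cO^{\oplus K}/F^*)\big),$$
and let $(F^+)^*\subset N^{-1}\oplus\cO^{\oplus K}$ be the inverse image of the tautological line. Then $F^+$ is a quotient of $N\oplus\cO^{\oplus K}$, so it is globally generated.

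The natural map
$$\P_{\sub}((F^+)^*)\to\P_{\sub}(N^{-1}\oplus\cO_W^{\oplus K})$$
is compatible with $\cO(1)$, and it is an isomorphism over the set of lines not contained in $F^*$. This set contains the section given by the line $N^{-1}$. That section is the transverse zero locus of $\cO(-1)\to\cO^{\oplus K}$, which proves (1). Along it we have $(F^+)^*=N^{-1}\oplus F^*$ with tautological line $N^{-1}$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $m$ be the number of divisor classes in \eqref{eq:system}, not counting $\omega$. Put
$$d_1:=2^m\dim Z,\qquad e_1:=m+3,\qquad K_1:=d_1+e_1,\qquad\kappa_j:=\binom{K_1+j}{j}.$$
Call a system $(W,F,D_1,\ldots,D_k,\omega)$ \emph{obstructed} if $F$ is globally generated, the $D_j$ are classes of globally generated line bundles, and its Chern vector $v$ satisfies $v^\kappa\notin\cA$. By Proposition \ref{prop:obstruction} the system \eqref{eq:system} is obstructed.\\

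{\bf Step 1:} We remove the divisors. Let $(W,F,D_1,\ldots,D_k,\omega)$ be obstructed, with $k\ge1$. As $\cA$ is closed, the condition $v^\kappa\notin\cA$ persists when $F$ is replaced by $F\langle D_k/M\rangle$ for a large integer $M$. After passing to a finite cover we may assume that $D_k=Mc_1(N)$ with $N$ globally generated. Then
$$(W,F\otimes N,D_1,\ldots,D_{k-1},c_1(N),\omega)$$
is obstructed. By Lemma \ref{lem:absorb}, up to the order of the classes, its Chern vector is the image under $R$ of that of
$$(W^+,F^+,D_1,\ldots,D_{k-1},\omega).$$
The map $R$ commutes with $v\mapsto v^\kappa$, so this last system is obstructed by Lemma \ref{lem:R}.

After $m$ such steps we reach an obstructed system $(W,F,\omega)$ of type $(d_1,e_1,1)$.\\

{\bf Step 2:} We turn $\omega$ into a twist. Apply Lemma \ref{lem:absorb} to this $W$ and $F$ with $N=\cO_W$, and put $d:=2d_1$ and $e:=e_1+1$. We claim that
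\begin{equation}\label{eq:outside}
s(F^+\langle\epsilon\omega\rangle)\notin\cA(d,e,0)\quad\text{for some }\epsilon>0 .
\end{equation}
Suppose not. Apply $R$ and multiply the new class by $1/\epsilon$. By Lemma \ref{lem:R}, for every $\epsilon>0$ the cone $\cA(d_1,e_1,1)$ contains the vector with entries
$$\epsilon^{-j}\int_\P(\xi+\epsilon\omega)^{K_1+j}\,p\big((F^+)^-\langle2\epsilon\omega\rangle\big).$$
Here $p$ runs over the monomials of weighted degree $d_1-j$ in the Chern classes. Since $N$ is trivial, Lemma \ref{lem:absorb} gives $\xi^{K_1+1}=0$. So as $\epsilon\to0$ these entries tend to
$$\binom{K_1+j}{j}\int_\P\xi^{K_1}\omega^jp((F^+)^-)=\kappa_j\int_W\omega^jp(F).$$
This is impossible because $(W,F,\omega)$ is obstructed, and \eqref{eq:outside} follows.

Now choose an ample rational class $\eta$ on $W^+$ so small that $s(F^+\langle\epsilon\omega+2\eta\rangle)$ still lies outside $\cA$. Let $X\to W^+$ be a smooth finite cover on which $\eta$ is the class of a line bundle $L$. Then $E:=F^+\otimes L$ is ample on $X$, the class $\tilde\omega:=\epsilon\omega+\eta$ is K\"ahler, and
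$$u:=s(E\langle\tilde\omega\rangle)\notin\cA(d,e,0).$$

{\bf Step 3:} We construct $P$. The Chern number $c_1^d$ is non-negative on $\cA=\cA(d,e,0)$ and positive at $u$, so $-u\notin\cA$ as well. Fix a Euclidean inner product. By compactness of the unit sphere there is a $c<1$ such that
$$P_0(t):=c\,|u|^2|t|^2-(t\cdot u)^2$$
is positive on $\cA\setminus\{0\}$, and clearly $P_0(u)<0$. Both properties survive a small change of the coefficients. So they hold for a quadratic form with rational coefficients, and hence for one with integer coefficients, which we call $P$. This proves (2).

Finally, let $E\langle h\rangle$ be an ample twisted bundle of rank $e$ on any $d$-dimensional projective manifold, with $h\in N^1_\R$. If $h$ is rational, $E\langle h\rangle$ becomes an ample vector bundle on a smooth finite cover, so $s(E\langle h\rangle)\in\cA$. The same holds for real $h$, since ampleness is an open condition and $\cA$ is closed. This vector is non-zero because $c_1(E\langle h\rangle)$ is ample. Hence $P(s(E\langle h\rangle))>0$, which proves (1).\qed

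\end{document}
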